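# On the $b$-quark dipenguin and the two-loop box in $D^0-\bar D^0$ mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the strange–bottom interference term of the short-distance $D^0-\bar D^0$ amplitude in closed form through order $\alpha_s$. This term carries the leading CP-violating phase, and its dispersive part has not been calculated beyond one loop apart from an estimate of the dipenguin. We find that the dipenguin opposes the box, but that the two-loop box is about ten times larger. The complete correction raises the one-loop result by about 80%.

---

Charm is the only neutral meson system whose mixing proceeds through down-type quarks. With $\xi_i=V^*_{ci}V_{ui}$ and $\xi_d+\xi_s+\xi_b=0$, the amplitude splits into three terms,

$$2m_D\Big(M-\frac i2\Gamma\Big)_{12}=\frac{G_F^2}{16\pi^2}\,\big\langle \xi_s^2h_{ss}+2\xi_s\xi_b\,h_{sb}+\xi_b^2h_{bb}\big\rangle . \tag{1}$$

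The real parts of the coefficients in $h_{ij}$ give $M_{12}$, and the imaginary parts give $\Gamma_{12}$. The GIM mechanism makes $h_{ss}\sim m_s^4/m_c^2$, but only $h_{sb}\sim m_s^2$. This largely compensates for the small ratio $|\xi_b/\xi_s|\approx7\cdot10^{-4}$, so $h_{sb}$ is the main short-distance source of CP violation.

With five active flavors, GIM removes the penguin operators and the local $\Delta C=2$ term. One is left with two insertions of

$${\cal H}=\frac{G_F}{\sqrt2}\sum_{q,q'}V^*_{cq}V_{uq'}\big[C_1(\bar uc)_{V-A}(\bar qq')_{V-A}+C_2(\bar qc)_{V-A}(\bar uq')_{V-A}\big]. \tag{2}$$

We set $m_u=m_d=0$ and use

$$Q=(\bar uc)_{V-A}(\bar uc)_{V-A},\qquad Q_S=[\bar u(1+\gamma_5)c]^2,\qquad R=Q+4Q_S,$$

$$K=3C_1^2+2C_1C_2,\quad w_\pm=C_2^2\pm K,\quad r=\frac{m_c^2}{m_b^2},\quad L=-\ln r,\quad {\cal L}=L+i\pi,\quad a=\frac{\alpha_s}{4\pi}.$$

The one-loop box [1] is then

$$h_{ss}=-\frac{2m_s^4}{m_c^2}\big(C_2^2Q+2w_-Q_S\big),\qquad 
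h_{sb}=m_s^2\Big\{w_+\big[{\cal L}+\ln(1-r)\big]Q-w_-\frac{r+\ln(1-r)}{r^2}R\Big\}. \tag{3}$$

The third term is $h_{bb}\simeq w_+m_b^2Q$. It is local, and its QCD correction is that of the charm box in kaon mixing [2].

Petrov [3] studied one $O(\alpha_s)$ correction, the dipenguin, which had been introduced for kaons in [4]. He estimated it at 20–50% of the box, with the opposite sign, and noted that the $b$ quark changes the penguin vertex by 20–30%. The other diagrams of the same order were not included. Golowich and Petrov [5] later estimated the $O(\alpha_s)$ part of $h_{ss}$ from a dispersion relation, dropping the $b$ quark. Bobrowski et al. [6] obtained all three terms of $\Gamma_{12}$ at this order from the $B$-mixing results of [7]. They pointed out that the phase cannot be determined without $M_{12}$. The recent study of condensates [8] treats the $\xi_b$ terms at one loop and then neglects them.

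In this note we calculate the complete $O(\alpha_s)$ correction to $h_{sb}$, including its dispersive part. To our knowledge this has not been done before. It allows the dipenguin to be compared with all other diagrams of its own order.

We begin with the dipenguin. Closing the light-quark loop in (2) couples the gluon to the current

$$j^a_\mu=\pm\frac{G_F}{\sqrt2}\frac{g_sC_2}{12\pi^2}\sum_i\xi_i\Pi_i\,(q^2g_{\mu\nu}-q_\mu q_\nu)\,\bar u\gamma^\nu(1-\gamma_5)T^ac,$$

$$\Pi_i=-6\int_0^1\!d\alpha\,\alpha(1-\alpha)\ln\big[m_i^2-\alpha(1-\alpha)q^2-i0\big].$$

Gluon exchange gives ${\cal H}_{dp}=-j^2/2q^2$, so the overall sign of $j$ is immaterial. The up quarks are soft, and therefore $q^2=+m_c^2$ in both channels. This is the kinematics of [7]; Ref. [3] used a spacelike momentum.

The equations of motion turn the $q_\mu q_\nu$ term into scalar currents. At leading power the color-crossed scalar operator is $\tilde Q_S=-Q_S-Q/2$. Hence

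$$h^{dp}_{ij}=-\frac a{27}\,C_2^2\,m_c^2\,(\Pi_i-\Pi_d)(\Pi_j-\Pi_d)\,(Q-8Q_S). \tag{4}$$

At leading power, $\Pi_s-\Pi_d=6m_s^2/m_c^2$ and $\Pi_b-\Pi_d=-({\cal L}+\frac53)$. Thus $h_{ss}^{dp}$ is of order $m_s^4$, as found in [3], and not $m_s^6$, as stated in [5]. The interference term is

$$h_{sb}^{dp}=\frac{2a}9\,C_2^2\,m_s^2\Big({\cal L}+\frac53\Big)(Q-8Q_S). \tag{5}$$

The remaining diagrams are two-loop boxes, which we evaluate in the Appendix. Our main result, at leading power in $m_s/m_c$, $m_c/m_b$ and $\Lambda_{QCD}/m_c$, is

$$\boxed{\;h_{sb}=m_s^2\Big[(w_+{\cal L}+af_0)\,Q+\big(\tfrac12w_-+af_1\big)R\Big]+h^{dp}_{sb}+O(a^2)\;} \tag{6}$$

with

$$\begin{aligned}
f_0={}&C_2^2\Big[-3L^2+12L+\tfrac{57}2-\tfrac{101}{18}\pi^2+2\zeta_3+i\pi\big(\tfrac{19}2-\tfrac23\pi^2\big)\Big]\\
&+C_1C_2\Big[-16L+\tfrac{110}3-\tfrac{17}9\pi^2-32\zeta_3-20i\pi\Big]\\
&+C_1^2\Big[-15L^2+46L+55-\tfrac{46}3\pi^2-48\zeta_3+40i\pi\Big]\\
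&+\ell\big[(6C_2^2+30C_1^2){\cal L}+3w_-\big],\\[4pt]
f_1={}&C_2^2\Big[\tfrac{46}3+\tfrac19\pi^2+4\zeta_3+i\pi\big(\tfrac{11}3-\tfrac49\pi^2\big)\Big]
+C_1C_2\Big[\tfrac{50}3-\tfrac29\pi^2-10i\pi\Big]\\
&+C_1^2\big[3-18i\pi\big]+\ell\Big[\tfrac43w_-+4C_2(C_1+C_2)\Big].
\end{aligned} \tag{7}$$

Here $\ell=\ln(\mu^2/m_c^2)$. The quantities $m_s$, $C_i$, $Q$ and $Q_S$ are renormalized at $\mu$ in the $\overline{\rm MS}$–NDR scheme of [7]. The mass $m_b$ is $\bar m_b(\bar m_b)$, and $m_c$ is the pole mass.

Two published two-loop calculations test Eq. (7). Neither was used to derive it.

First, the logarithms must follow from the renormalization group. Below $m_b$, the coefficient $c$ of $m_s^2Q$ evolves like the charm–top term in kaon mixing. The current–current entries of the anomalous dimension tensor of [9] give

$$\frac{dc}{d\ln\mu}=20\,a\,c-2w_++a\big(-30C_2^2+32C_1C_2-122C_1^2\big),\qquad c(m_b)=\tfrac12w_+ .$$

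We integrate down to $m_c$, using $dw_+/d\ln\mu=a(8C_2^2+40C_1C_2)$. The $O(a)$ logarithms are

$$-L^2\big(3C_2^2+15C_1^2\big)+L\big(12C_2^2-16C_1C_2+46C_1^2\big),$$

which are those of $f_0$.

Second, unitarity requires

$${\rm Im}\,h_{sb}=-\frac\pi3\,m_s^2\,\partial_{\bar z}\big(FQ+F_SQ_S\big)\Big|_{\bar z=0}.$$

Here $F$ and $F_S$ are the functions in Eqs. (16)–(26) of [7], taken at $\mu=m_c$. Their argument is rewritten through the running mass as $z=\bar z[1+a(\frac{32}3-8\ln\bar z)]$. The $O(a)$ slopes are

| | $C_2^2$ | $C_1C_2$ | $C_1^2$ |
|---|---|---|---|
| $F$ | $\frac{10}3\pi^2-\frac{79}2$ | $90$ | $-66$ |
| $F_S$ | $\frac{16}3\pi^2-44$ | $120$ | $216$ |

All six agree with $-\frac3\pi{\rm Im}(f_0+f_1)$ and $-\frac{12}\pi{\rm Im}f_1$. Their penguin function $F_p$ likewise reproduces the imaginary part of (5). The real constants in (7) are not fixed by either test and are new.

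To see the size of the effect, take $\mu=3$ GeV, $\alpha_s=0.25$, $C_1=-0.24$, $C_2=1.11$, $m_c=1.48$ GeV and $m_b=4.18$ GeV. The lattice matrix elements in the same scheme are $\langle Q\rangle=0.322$ GeV$^4$ and $\langle Q_S\rangle=-0.624$ GeV$^4$ [10]. Keeping the full $r$ dependence at one loop, we find

$$\frac{{\rm Re}\langle h_{sb}\rangle}{m_s^2\langle Q\rangle}=\underbrace{-4.18}_{\text{one-loop box}}\ \underbrace{-\,3.66}_{\text{two-loop box}}\ \underbrace{+\,0.34}_{\text{dipenguin}}=-7.50 . \tag{8}$$

The dipenguin has the sign found in [3], but it does not indicate the size or the sign of the full correction. The enhancement comes from the large coefficient $f_1$.

For $m_s=85$ MeV, $|\xi_s|=0.219$ and $|\xi_b|=1.5\cdot10^{-4}$, the interference term contributes about $5\cdot10^{-19}$ GeV to $2|M_{12}|$. This is 30% of the one-loop $\xi_s^2$ box. Normalized to the measured mass difference, $6.6\cdot10^{-15}$ GeV, it corresponds to a phase of about $7\cdot10^{-5}$. Since the correction is comparable to the leading term, higher orders may change these numbers substantially.

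Equation (6) describes the dimension-six part of the amplitude only. Operators of higher dimension contain fewer powers of $m_s$ [6,8,11], and long-distance effects are expected to dominate both $\Delta m_D$ and its phase. We have not addressed those effects or the two-loop box in $h_{ss}$.

In conclusion, the strange–bottom term of the short-distance $D^0-\bar D^0$ amplitude is now known through order $\alpha_s$. In this term the dipenguin is about a tenth of the QCD correction, and the full correction enhances the box.

## Appendix

Here we derive Eq. (7). The diagrams are those called $D_1$–$D_{10}$ in [7], but we need their real parts as well. We omit the overall factor $m_s^2$.

*Spin and color.* In two-component form, each operator in (2) pairs $c$ with $q'$ and $\bar u$ with $\bar q$. A box diagram is therefore a product $A\otimes B$ of two open chains. Chain $A$ runs from $c_1$ to $u_2$, and chain $B$ from $c_2$ to $u_1$; the index labels the weak vertex. The incoming charm momenta are $\pm p$, and the $u$ momenta vanish.

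We write Euclidean vectors as quaternions, $l=l_\rho e_\rho$, with a bar for conjugation, and set $p=1$. The mass shell is $m_c^2=-1+i0$. Averaged over rotations, $A\otimes B$ has the spin-singlet and spin-triplet eigenvalues

$$s_0=N,\qquad s_1=\tfrac13(4N'-N),\qquad N={\rm Re}(A\bar B),\qquad N'={\rm Re}A\,{\rm Re}B .$$

Fermi statistics pairs $s_0$ with the color sextet ($\eta=+1$) and $s_1$ with the antitriplet ($\eta=-1$). At tree level $Q$ corresponds to $(s_0,s_1)=(1,0)$, and $-4Q_S$ to $(1,1)$. A diagram thus contributes $s_0Q-s_1R$, and the one-loop color weight is $w_\eta$.

A gluon gives $C_F=\frac43$ if both ends lie on one color line. It gives $\tau=\frac12(\eta-\frac13)$ if it joins two open lines, and zero if it joins an open line to a closed one. Summing over the four operator insertions produces $\tau w_\eta$, $C_Fw_\eta$ and

$$g_1=\tau C_2^2+\eta(\tau+C_F)C_1C_2,\qquad g_2=C_FC_2^2+\eta(\tau+C_F)C_1C_2,$$

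$$g_3=\tau C_2^2+\eta C_FK,\qquad g_4=C_FC_2^2+\eta\tau K .$$

*Rules.* Let $\int_k=\int d^4k/\pi^2$. For a gluon of momentum $k$, define

$$y=k^2,\quad x=(p-k)^2,\quad D=x-1+i0,\quad \kappa=k\cdot p,\quad {\bf k}^2=y-\kappa^2,\quad X=\ln x,\quad Y=\ln y .$$

The rules in Feynman gauge are:

- A gluon gives $a\int_k1/y$.
- Emission from $c_1$ multiplies its chain on the left by $(2p_\rho-e_\rho\bar k)/D$. For $c_2$, reverse $p$.
- Emission from a $u$ leg multiplies its chain on the right by $\bar ke_\rho/y$.
- An internal line is $l/(l^2+m^2)$.
- An internal line with a gluon attached is $(l_1\bar e_\rho l_2-m^2e_\rho)/[(l_1^2+m^2)(l_2^2+m^2)]$.

One internal line is the difference $s-d$, taken to order $m_s^2$, and the other is $b-d$. We average over the two assignments. At leading power one may put $p=0$ in the $b$ term.

These differences make the quark loop finite, so we stay in four dimensions and cut off the gluon momentum at $y=\mu^2$. With one gluon this preserves gauge invariance. We take $\mu\gg m_b$; the result is polynomial in $\ln\mu$ and can then be used at any scale. We abbreviate

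$$n=\ell+i\pi,\qquad t=n-{\cal L}=\ln(\mu^2/m_b^2),\qquad Z=\tfrac12(n^2-t^2).$$

With momentum $q$ flowing through it, the loop without gluons is $\frac14(b_0-b_1)\,e_\rho\otimes e_\rho+b_1\,q\otimes q/q^2$, where

$$b_0=\ln\Big(1+\frac{m_b^2}{q^2}\Big),\qquad b_1=-\frac12+\int_0^1\frac{d\alpha\,\alpha^2q^2}{m_b^2+\alpha q^2}. \tag{A1}$$

At $q=p$, the combination $w_+b_0Q-w_-b_1R$ gives $h_{sb}$ in (3).

The $k$ integrals are done by the Gegenbauer method [12]. Let $\Phi=\int_l1/[l^2(l+k)^2(l+p)^2]$, and let $\theta$ be the angle between $p-k$ and $p$. For $x<1$,

$$\frac1y=\sum_{j\ge0}x^{j/2}U_j(\cos\theta),\qquad \Phi=\sum_{j\ge0}x^{j/2}U_j(\cos\theta)\Big[\frac2{(j+1)^2}-\frac X{j+1}\Big],$$

where $U_j$ are Chebyshev polynomials of the second kind. The angular averages are

$$\langle y^{-1}\rangle=1,\quad\langle y^{-2}\rangle=\frac1{1-x},\quad\langle Y\rangle=\frac x2,\quad\Big\langle\frac Yy\Big\rangle=-1-\frac{1-x}x\ln(1-x),$$

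$$\langle\Phi\rangle=2-X,\quad\langle y\Phi\rangle=2-X+\frac x2(3-X),\quad\Big\langle\frac\Phi y\Big\rangle=\frac{2{\rm Li}_2(x)+X\ln(1-x)}x. \tag{A2}$$

The region $x>1$ follows from $(x,y,\Phi)\to(1/x,y/x,x\Phi)$. The same expansions hold with $x\leftrightarrow y$. All divergences are logarithmic, so the cutoff may be placed on either variable.

*Gluon between external legs.* The rules give the following integrands of $a\int_k1/y$. The functions $b_i$ are taken at $q=p$ in the first row and at $q=p-k$ in the others.

| | $s_0$ | $s_1$ |
|---|---|---|
| $c_1u_1$ | $\frac{b_0}y+b_1\frac{3y-4{\bf k}^2}{yD}$ | $\frac{b_1}y+(b_0-2b_1)\frac{3y-4{\bf k}^2}{3yD}$ |
| $c_1u_2$ | $\frac{b_0}y-b_1\frac{3y-4{\bf k}^2/x}{yD}$ | $\frac{b_1}y-b_0\frac{3y-4{\bf k}^2}{3yD}+b_1\frac{4{\bf k}^2(1+3/x)-6y}{3yD}$ |
| $c_1c_2$ | $-2b_0\frac{1+x+y}{D^2}$ | $-2b_1\frac{1+x-y}{D^2}$ |
| $u_1u_2$ | $-\frac{4b_0}y$ | $0$ |

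The infrared divergences are the integrals $\int_k1/y^2$ and $\int_k1/(yD^2)$, multiplied by $b_i$ at $k=0$. They occur with the same coefficients in the matrix elements of $Q$ and $Q_S$, as do the external wave-function factors. We drop all of these on both sides of the matching.

At leading power, $b_0={\cal L}-X+\delta_0$ and $b_1=-\frac12+\delta_1$. The $\delta_i$ matter only for $y\gtrsim m_b^2$, and (A1) gives

$$\int\frac{dy}y\,\delta_0=\frac{t^2}2+\zeta_2,\qquad\int\frac{dy}y\,\delta_1=\frac t2-\frac14 .$$

They do not contribute to $s_1$, which vanishes at $p=0$ by Lorentz invariance. The other integrals follow from (A2). The ones that are not simply rational in $x$ after averaging, together with the basic rational ones, are

$$\int_k\frac1{yD}=\ell+1,\quad\int_k\frac1{D^2}=\ell-1,\quad\int_k\frac{3y-4{\bf k}^2}{y^2D}=-\frac32,\quad\int_k\frac{(3y-4{\bf k}^2)X}{y^2D}=\frac34,$$

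$$\int_k\frac X{y^2}=\frac{n^2}2+1,\quad\int_k\frac X{yD}=\frac{n^2}2+2\zeta_2-1,\quad\int_k\frac X{D^2}=\frac{n^2}2+2\zeta_2-i\pi,\quad\int_k\frac X{yD^2}=\zeta_2-i\pi .$$

This gives the first three rows of the summary table below.

*Gluon from a leg to the loop.* The line that absorbs the gluon carries momenta $l$ and $l+k$, and the other line carries $l+p$. Under both projections, the numerators of the four diagrams reduce to three structures:

$$c_1A:\ \frac{{\cal E}+{\cal B}}D,\qquad c_1B:\ \frac{{\cal A}-{\cal E}}D,\qquad u_1A:\ \frac{\cal A}y,\qquad u_1B:\ \frac{\cal B}y .$$

Put $l_0=l\cdot p$, $\sigma=l\cdot k$ and $e=l^2+m^2$, where $m$ is the mass of the absorbing line. Then

$$\begin{aligned}
{\cal E}:\quad&N=2e(l_0+\kappa-1)+4l_0(l_0+\kappa)-2\sigma-2m^2(2l_0+\kappa),\\
&N'=(l_0+1)\big[4l_0(l_0+\kappa)-2\sigma-2e\big];\\
{\cal A}:\quad&N=-2e(\sigma+\kappa-y)-4\sigma(\sigma+\kappa)+2yl_0-2m^2(\sigma+\kappa+y),\\
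&N'=\tfrac12N+m^2(\sigma+\kappa)+2(l_0+\kappa)\big[\sigma(2l_0+1)-\kappa l^2\big];\\
{\cal B}:\quad&N=-4(\sigma+y)(e+l_0)+2m^2(\sigma+2y-\kappa),\\
&N'=-(l_0+1)\big[4(\sigma+y)l_0+2m^2\kappa\big].
\end{aligned}$$

Consider first the $-d$ term. The average over assignments equals $-\frac12\partial_{m^2}$ of the $l$ integral with three equal masses, at $m=0$. Since $2l_0+1$ and $2\sigma+y$ are differences of denominators, the integral reduces to bubbles and one scalar triangle. Terms proportional to $\ln m^2-1$ cancel in each sum. Omitting them, the required $m^2$ derivatives are:

- For the triangle, $-\frac{X+Y}{xy}+\frac{X-Y}y+\frac{Y-X}x$.
- For the bubble with momentum $P$, $-2\ln P^2/P^2$.
- For the rank-two bubble with symmetric routing, $-\frac12B_P\,\delta_{\alpha\beta}+(1-\frac12\ln P^2)P_\alpha P_\beta/P^2$.

Here $B_P=1/\epsilon+2-\ln P^2$ is the massless bubble, and its poles cancel as well. The resulting $s_0$ and $s_1$ kernels are

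$$\begin{aligned}
{\cal E}_0&=\frac{\kappa X}y+X-Y-(1-\kappa)\Phi, &3{\cal E}_1&=-{\cal E}_0+\frac{2\kappa X-4\kappa^2}y+\frac{4(1-\kappa)^2}x,\\
{\cal A}_0&=\frac X2-\kappa(X-Y)+\Big(\kappa+\frac y2\Big)\Phi, &3{\cal A}_1&={\cal A}_0-X-\frac{4{\bf k}^2}x-(4\kappa^2-y)\Phi,\\
{\cal B}_0&=-\frac{3X}2+\frac{(\kappa-y)Y}x+\Big(\kappa-\frac{3y}2\Big)\Phi,\quad &3{\cal B}_1&={\cal B}_0+X+\frac{4{\bf k}^2}x+3y\Phi .
\end{aligned}$$

For a kernel $T$ we need

$$J[T]=\int dx\,\frac{x\,\langle T/y\rangle}{x-1+i0},\qquad U[T]=\int\frac{dy}y\,\langle T\rangle ,$$

with the averages taken at fixed $x$ and at fixed $y$, respectively. Substituting $\kappa=\frac12(1+y-x)$, using (A2), and mapping $x>1$ onto $(0,1)$, one finds

| $T$ | $J$ | $U$ |
|---|---|---|
| ${\cal E}_0$ | $-1+2\zeta_2-3\zeta_3-2i\pi(1-\zeta_2)$ | |
| ${\cal A}_0$ | $\frac12n^2+\frac32n+2+\frac12\zeta_2-\frac94i\pi$ | $\frac12n^2+\frac32n+\frac{13}4$ |
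| ${\cal B}_0$ | $-2n^2-3n-\frac{11}4-\frac72\zeta_2+\frac94i\pi$ | $-2n^2-3n-4$ |
| ${\cal E}_1$ | $\frac23+\zeta_3+\frac13i\pi(1-2\zeta_2)$ | |
| ${\cal A}_1$ | $-\frac12n+\frac34-\frac12\zeta_2+\frac5{12}i\pi$ | $-\frac12n$ |
| ${\cal B}_1$ | $2n+\frac94-\frac12\zeta_2-\frac{23}{12}i\pi$ | $2n+\frac52$ |

In the $b$ term we set $l_0=\kappa=0$ and $D=y$. Only the projections $N$ of ${\cal A}$ and ${\cal B}$ survive. The $l$ integral is now a two-point function $T(y)$, which needs one Feynman parameter. In units $m_b=1$, the Mellin transforms $\int_0^\infty dy\,y^{-1-u}\,T(y)$ are

$${\cal A}:\ -\frac\pi{\sin\pi u}\Big[\frac1u+\frac{3u\,\Gamma^2(u)}{2(1-u)(2-u)\Gamma(2u)}\Big],\qquad{\cal B}:\ \frac\pi{\sin\pi u}\Big[\frac1u+\frac{3\,\Gamma^2(u)}{2(1-u)\Gamma(2u)}\Big].$$

The cutoff integral follows from the Laurent series at $u=0$ by replacing $u^{-2}\to t^2/2$ and $u^{-1}\to t$:

$$H_{\cal A}=-\tfrac12t^2-\tfrac32t-\tfrac94-\zeta_2,\qquad H_{\cal B}=2t^2+3t+3+\zeta_2 .$$

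Including the mirror diagrams, the color factor $g_1$ multiplies $2(J[{\cal E}]+J[{\cal B}]+U[{\cal B}]+2H_{\cal B})$. The factor $g_2$ multiplies $2(J[{\cal A}]-J[{\cal E}]+U[{\cal A}]+2H_{\cal A})$. The $H$ terms enter $s_0$ only.

*Conversion to $\overline{\rm MS}$.* Suppose a logarithmically divergent vertex has the $d$-dimensional Dirac factor $c_0(1+c_1\epsilon)$, including the $1/d$ from tensor reduction. Its $\overline{\rm MS}$ value then exceeds the cutoff value by $c_0(1+c_1)$.

The prescription of [7] assigns the factors $16-4\epsilon$ and $4-8\epsilon$ to the two orderings of three Dirac matrices. For scalar operators, $\gamma^\mu\gamma^\nu\otimes\gamma_\mu\gamma_\nu$ gives $16-12\epsilon$ in $s_0$ and $4\epsilon$ in $s_1$. It follows that:

- The cutoff-scheme mass is $m(1+\frac52aC_F)$.
- The cutoff-scheme coefficients are $(C_2\pm C_1)(1-11a\tau)$ with $\eta=\pm1$, so that $w_\eta\to w_\eta-22ag_1$.
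- The $\overline{\rm MS}$ operator $Q$ acquires a factor $1-\frac{11}3a$, and $-4Q_S$ acquires the term $a(4,\frac{20}3)$.

*Gluon inside the loop.* Write a dressed line as $l\,G(v)$ with $v=l^2$. After the mass conversion,

$$G_d=\frac1v\Big[1-aC_F\Big(\ln\frac{\mu^2}v+\frac32\Big)\Big],\qquad G_s-G_d=-\frac{m_s^2}{v^2}\Big[1+aC_F\Big(5\ln\frac{\mu^2}v+\frac{13}2\Big)\Big].$$

In units $m_b=1$, with $j=1-(1+v)\ln(1+v)/v$,

$$G_b=\frac1{1+v}-aC_F\Big[\frac{t+\frac12+j-j/v}{1+v}+\frac{2(2+3j+j/v)}{(1+v)^2}\Big].$$

Inserting these in the one-loop integral gives the self-energy row of the summary table.

For exchange between $A$ and $B$, let line $A$ carry momenta $l$ and $l'$. Then

$$N=4\,[l\cdot(l'+p)]\,[l'\cdot(l+p)]+2m_A^2\,(l+p)\cdot(l'+p)+2m_B^2\,l\cdot l'+4m_A^2m_B^2 .$$

Write $N=N_0+m_A^2N_1$. By the symmetry $l\leftrightarrow l'$, the $m_s^2$ term has the numerator $N_1-2N_0/l^2$. We integrate over $l'$ first and use the same radial cutoffs in the $b$ and $d$ terms, so that edge effects cancel in the difference.

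In the $d$ term, now with $x=l^2$ and $y=(l+p)^2$, the $l'$ integral gives

$$N_0\to(x+y-1)\Big(\frac n2+\frac14\Big)-(x-1)Y-(y-1)X+(x-1)(y-1)\Phi,\qquad N_1\to y\Phi-X .$$

By (A2), the $-d$ term is $\int dx\,\langle(2N_0/x-N_1)/y\rangle=n^2+3n+6-12\zeta_3$. The $b$ term is

$$\int_0^{e^t}\!dv\Big[-\frac{2t+2}{1+v}+\frac{(5+2v)\ln(1+v)}{v(1+v)}+\frac{2-v}{1+v}\ln\Big(1+\frac1v\Big)\Big]=-t^2-3t-1+8\zeta_2 .$$

For $s_1$ we use a published result. The sum of the exchange and self-energy graphs is the $p_\mu p_\nu$ coefficient $\Pi^{(0+1)}$ of a current correlator. With one massless quark, its $m^2$ term is proportional to $\bar m^2(p^2)\,(1+7\alpha_s/3\pi)/p^2$ [13]. The sum is therefore $-\frac12(7+6n)$, which leaves $-n$ for the exchange graph.

*Summary.* In units of $a$, with mirror diagrams included, the contributions are

| Gluon | Color | $s_0$ | $s_1$ |
|---|---|---|---|
| $c_1u_1$ | $g_3$ | $\frac32$ | $-{\cal L}-1$ |
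| $c_1u_2$ | $g_4$ | $-2Z+3{\cal L}-\frac12+2\zeta_2$ | ${\cal L}+n-2+2i\pi$ |
| $c_1c_2$, $u_1u_2$ | $\tau w_\eta$ | $8Z-4\ell{\cal L}+2+4\zeta_2-6i\pi$ | $2$ |
| $c_1A$, $u_1B$ | $g_1$ | $-16Z-12{\cal L}-\frac72+\zeta_2-6\zeta_3+i\pi(\frac12+4\zeta_2)$ | $8n+\frac{65}6-\zeta_2+2\zeta_3-i\pi(\frac{19}6+\frac43\zeta_2)$ |
| $c_1B$, $u_1A$ | $g_2$ | $4Z+6{\cal L}+\frac72-7\zeta_2+6\zeta_3-i\pi(\frac12+4\zeta_2)$ | $-2n+\frac16-\zeta_2-2\zeta_3+i\pi(\frac16+\frac43\zeta_2)$ |
| $AB$ | $g_3$ | $2Z+3{\cal L}+5+8\zeta_2-12\zeta_3$ | $-n$ |
| self-energy | $C_Fw_\eta$ | $4Z+5{\cal L}+12-10\zeta_2$ | $-2n-\frac72$ |
| conversion of $C_i$ | $g_1$ | $-22{\cal L}$ | $11$ |

Let $\Sigma_0$ and $\Sigma_1$ be the color-weighted sums of the last two columns, with $\eta=+1$ and $\eta=-1$ respectively.

*Matching.* The matrix element of $Q$ follows from the external-leg integrands with $b_0=1$ and $b_1=0$. For $-4Q_S$ the charm field is right-handed, and the emission factor becomes $(2p_\rho-\bar e_\rho k)/D$. The diagrams then give the following values of $(s_0,s_1)$:

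- Each of the two same-chain $cu$ graphs gives $(3,3)(\ell+1)$, with color factor $C_F$.
- Each of the two crossed $cu$ graphs gives $(-3,1)(\ell+1)$, with color factor $\tau$.
- The $cc$ graph gives $(-4\ell,-4)$, with color factor $\tau$.

Adding the conversions, we have

$$\langle Q\rangle=\Big(1-\tfrac a3(4\ell+11),\ 2a\Big),\qquad-4\langle Q_S\rangle=\Big(1+a\big(\tfrac{14}3\ell+10\big),\ 1+a\big(\tfrac{20}3\ell+16\big)\Big).$$

As a check, the same diagrams with crossed color give

$$Q_S+\tilde Q_S+\tfrac12Q=a\big[(2\ell-\tfrac13)Q+8(\ell+1)Q_S\big],$$

which is Eq. (35) of [7]. Equating the full amplitude to the matrix element of the box part of (6) finally yields

$$f_0=\Sigma_0+\tfrac13w_+{\cal L}\,(4\ell+11)+w_-\big(3\ell+\tfrac{41}6\big),\qquad f_1=-\Sigma_1+2w_+{\cal L}-w_-\big(\tfrac{10}3\ell+7\big).$$

With $Z=\ell{\cal L}-\frac12(L^2+\pi^2)$, this is Eq. (7).

## References

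[1] H.-Y. Cheng, Phys. Rev. D **26**, 143 (1982); A. Datta and D. Kumbhakar, Z. Phys. C **27**, 515 (1985).

[2] S. Herrlich and U. Nierste, Nucl. Phys. B **419**, 292 (1994).

[3] A. A. Petrov, Phys. Rev. D **56**, 1685 (1997), hep-ph/9703335.

[4] J. F. Donoghue, E. Golowich and G. Valencia, Phys. Rev. D **33**, 1387 (1986).

[5] E. Golowich and A. A. Petrov, Phys. Lett. B **625**, 53 (2005).

[6] M. Bobrowski, A. Lenz, J. Riedl and J. Rohrwild, JHEP **03** (2010) 009, arXiv:1002.4794.

[7] M. Beneke, G. Buchalla, C. Greub, A. Lenz and U. Nierste, Phys. Lett. B **459**, 631 (1999), hep-ph/9808385.

[8] L. Dulibić, B. Melić and A. A. Petrov, arXiv:2508.16337.

[9] S. Herrlich and U. Nierste, Nucl. Phys. B **476**, 27 (1996); J. Brod and M. Gorbahn, Phys. Rev. D **82**, 094026 (2010), Eqs. (3.3), (3.17) and (3.18).

[10] A. Bazavov et al., Phys. Rev. D **97**, 034513 (2018), arXiv:1706.04622.

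[11] H. Georgi, Phys. Lett. B **297**, 353 (1992); I. I. Bigi and N. G. Uraltsev, Nucl. Phys. B **592**, 92 (2001).

[12] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B **174**, 345 (1980).

[13] E. Braaten, S. Narison and A. Pich, Nucl. Phys. B **373**, 581 (1992); K. G. Chetyrkin and A. Kwiatkowski, Z. Phys. C **59**, 525 (1993).
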